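# Tight Bounds for Welfare and Utility in Multi-Agent Contracts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal hires a team of agents and motivates them with shares of a project's value, where the shares sum to at most one. For XOS value functions, Aharoni, Hoefer and Talgam-Cohen showed how to compute a team whose utility for the principal is within a factor $188$ of the optimal welfare. What is the right constant?

We determine it, both with and without computational limits. The welfare-utility gap for XOS is exactly $K\approx4.911$, and for submodular functions it is exactly $4$. With value and demand queries, a polynomial-time algorithm finds a team whose utility is within a factor $R+\varepsilon$ of the optimal welfare, where $R\approx6.763$. We also approximate the optimal welfare within $2+\sqrt3+\varepsilon$, and the optimal utility within $1+K/4+\varepsilon\approx2.228$. Beating any of these three ratios requires exponentially many queries. For utility, the best previous ratio was $3.287$, and it was established only for submodular functions.

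## 1 Introduction

When effort is hidden, a principal must give up part of a project's value to make a team work. The team that is best for society may need nearly all of that value as an incentive. The principal then prefers a different team, and her utility falls short of the welfare the project could create. This paper finds the exact size of that shortfall, and the further loss that efficient computation imposes.

**Setting.** We work in the multi-agent model of [2, 4]. A team $S\subseteq[n]$ produces value $f(S)$, and each member $i$ bears a cost $c_i$. Agent $i$ works if his share of the value is at least $c_i$ divided by his marginal contribution to $S$. Write $\rho(S)$ for the sum of these minimal shares, and call $S$ *feasible* if $\rho(S)\le1$. The principal's *utility* is $g(S)=(1-\rho(S))f(S)$, and the *welfare* is $w(S)=f(S)-c(S)$. Their maxima over feasible teams are $OPT(g)$ and $OPT(w)$.

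### 1.1 Research Questions

The main theorem of Aharoni, Hoefer and Talgam-Cohen [1] is a polynomial-time algorithm for XOS functions that returns a team $U$ with $g(U)\ge OPT(w)/188$. In particular, the *welfare-utility gap*, which is the worst-case ratio $OPT(w)/OPT(g)$, is at most $188$. Their lower bound is $4$.

**Question 1 (Gap).** What is the exact welfare-utility gap for XOS and for submodular value functions?

**Question 2 (Approximation).** What are the best ratios attainable with polynomially many value and demand queries? Can an efficient algorithm attain the gap?

### 1.2 Our Contribution

We answer Question 1 for both classes and Question 2 for XOS. Let $s\approx1.5852$ be the unique positive solution of $s^2=2\ln(1+s^2)$, and put
$$
\lambda=s+\frac1s,\qquad K=\lambda^2\approx4.9108,\qquad \varphi(\nu)=\frac{\nu+\sqrt{\nu^2+4}}2,\qquad R=\varphi(\lambda)^2\approx6.763 .
$$

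| Class and queries | Guarantee | Previous | This paper | Tight? |
|---|---|---|---|---|
| XOS | gap | $188$ [1] | $K\approx4.911$ (Thm. 3.1) | yes |
| Submodular | gap | $5$ [1] | $4$ (Thm. 3.1) | yes |
| XOS, value and demand | utility vs. $OPT(w)$ | $188$ [1] | $R\approx6.763$ (Thm. 4.1) | yes |
| XOS, value and demand | welfare vs. $OPT(w)$ | $188$ [1] | $2+\sqrt3\approx3.732$ (Thm. 4.1) | yes |
| XOS, value and demand | utility vs. $OPT(g)$ | $188$ [1]; $3.287$ if submodular [8] | $1+K/4\approx2.228$ (Thm. 5.1) | yes |
| Submodular, value only | utility vs. $OPT(g)$ | $6.128$ [8] | $4.66$ (Cor. 5.2) | not claimed |
| Submodular, value only | utility vs. $OPT(w)$ | $468$ [1]; $30.7$ by combining [1, 8] | $17.1$ (Cor. 5.2) | not claimed |

*Table 1: Our results and the best earlier bounds known to us. The approximation ratios omit an additive $\varepsilon$.*

**Results in Table 1: Gaps.** Give each agent the weight $\sqrt{c_i}$. We identify a curve $\Lambda$ that describes how much value a team of a given weight can have when no team has utility above $1$. If a team lies sufficiently far above the curve, then deleting agents according to a potential function produces a team of utility above $1$. Conversely, the curve itself defines a symmetric XOS instance. The constant $\lambda$ is the slope of the tangent to $\Lambda$ through the origin.

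**Results in Table 1: Approximations.** Our algorithms use demand queries to look for a team above this tangent, and then cut the team down to roughly the weight at the point of tangency. The second derivative of $\Lambda$ is small enough to absorb the rounding error. The guarantees therefore need no assumption that agents are small.

**Lower bounds.** All five tight bounds are matched by instances with uniform costs. The query lower bounds are unconditional and hold for randomized algorithms. Since $R>K$, no efficient algorithm attains the gap.

**Paper organization.** Section 2 fixes notation. Section 3 answers Question 1 and develops the rounding lemma used throughout. Section 4 treats the welfare benchmark, and Section 5 treats the utility benchmark. The calculus behind $\Lambda$ appears in Appendix A.

### 1.3 Related Work

**Relation to earlier approximations.** Dütting, Ezra, Feldman and Kesselheim [4] gave the first constant approximations for utility. We take from them the use of prices proportional to $\sqrt{c_i}$, the Cauchy–Schwarz inequality (1) below, and the idea of deleting agents to restore marginal contributions. Our curve and rounding lemma replace their scaling lemma.

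The welfare benchmark was studied in [1] and, concurrently, by Feldman, Gal-Tzur, Ponitka and Schlesinger [7]. Both papers treat the one possible agent with a large share separately, and so do we. Feldman, Schlesinger and Shani [8] recently refined the pricing approach of [4] for submodular functions. They obtain the ratios $3.287$ with demand queries and $6.128$ with value queries.

**Additional works.** Approximation schemes for submodular functions are ruled out in [5, 6], and [6] shows that value queries alone give no constant approximation for XOS. Our query lower bound hides a random additive clause under a symmetric function, in the spirit of Badanidiyuru, Dobzinski and Oren [3]. The rounding step is a form of systematic sampling, and Section 5 uses the familiar knapsack device of enumerating the largest items.

## 2 Model

**Instance.** The value function $f:2^{[n]}\to\mathbb R_+$ is monotone with $f(\emptyset)=0$. Costs are positive and additive. A function is *XOS* if it is a maximum of nonnegative additive functions, called clauses. Monotone submodular functions are XOS, and XOS functions are subadditive. The *weight* of agent $i$ is $p_i=\sqrt{c_i}$, and $p(T)=\sum_{i\in T}p_i$.

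**Shares, utility and welfare.** For $i\in S$, let $f(i:S)=f(S)-f(S\setminus i)$ and $\rho_S(i)=c_i/f(i:S)$, which is infinite if the marginal is zero. For $T\subseteq S$, let $\rho_S(T)=\sum_{i\in T}\rho_S(i)$, so that $\rho(S)=\rho_S(S)$. Feasible teams satisfy $g(S)\le w(S)$, with equality for singletons. If $f$ is subadditive, then so is $w$.

**Oracle access.** A value query returns $f(S)$. Given nonnegative prices $\pi$, an *$a$-demand query* returns a set $Z$ with $f(Z)-\pi(Z)\ge af(T)-\pi(T)$ for every $T$. A *demand query* is the case $a=1$. We count arithmetic operations on reals, including square roots, at unit cost.

**Two properties of XOS.** Let $b$ be a clause of $f$ with $b(S)=f(S)$. Then $f(i:S)\le b_i$ for $i\in S$, so $\sum_{i\in T}f(i:S)\le f(T)$ for $T\subseteq S$. For feasible $S$, Cauchy–Schwarz gives, as in [1, 4],
$$
p(T)^2\le\rho_S(T)\,f(T)\qquad\text{for all }T\subseteq S.\tag{1}
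$$
Moreover, if a random subset $T$ of any set $S$ contains each member with probability $t$, then
$$
\mathbb E f(T)\ge\mathbb E\, b(T)=t\,f(S).\tag{2}
$$

**Normalization.** Dividing $f$ and $c$ by $\tau>0$ preserves all shares and divides $g$ and $w$ by $\tau$. We call this *scaling by $\tau$*. Weights always refer to the scaled costs. An instance is *normalized* if $w(i)\le1$ for every agent $i$. In a normalized XOS instance,
$$
f(i:S)\le f(i)\le1+c_i,\qquad\text{and so}\qquad\rho_S(i)\ge\frac{c_i}{1+c_i}.\tag{3}
$$

## 3 Welfare-Utility Gaps: XOS, Submodular, and Lower Bounds

**Theorem 3.1.** *The welfare-utility gap equals $K$ for XOS value functions, and also for symmetric XOS value functions with uniform costs. For submodular value functions it equals $4$.*

We prove the XOS upper bound in Sections 3.1–3.2, the submodular upper bound in Section 3.3, and the lower bounds in Section 3.4.

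### 3.1 XOS: An Upper Bound of $K$

Define $\Lambda:[0,\infty)\to[1,\infty)$ by
$$
\Lambda(x)-1-\ln\Lambda(x)=x^2/2 .
$$
The following properties are proved in Appendix A.

**Lemma 3.2.** *The function $\Lambda$ is continuous and increasing, with $\Lambda(0)=1$. Moreover:*

1. *$\Lambda(x)\,(1-x/\Lambda'(x))=1$ for $x>0$.*
2. *$\Lambda(s)=1+s^2=\lambda s$ and $\Lambda'(s)=\lambda$.*
3. *$0<\Lambda''\le1$ on $(0,\infty)$, and $\Lambda''\le0.88$ on $(0,\lambda]$.*
4. *$\Lambda(x)\le1+sx$ on $[0,s]$, and $\Lambda(x)\le\frac{\lambda}{2s}(x^2+s^2)$ for all $x\ge0$.*

Our main tool turns a team whose value is large for its weight into a good contract. It makes no assumption on the team's shares.

**Lemma 3.3 (Rounding).** *Let $f$ be XOS and let $Z$ be a team. Consider the following conditions:*

- *(A) $f(Z)-\frac12c(Z)>\Lambda(p(Z))$.*
- *(B) $p_i\le1/s$ for all $i\in Z$, and $f(Z)-\frac12c(Z)>\max\{1+s\,p(Z),\ \lambda\,p(Z)\}$.*
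- *(C) $p_i\le1$ for all $i\in Z$, and $f(Z)-\frac58c(Z)>1+\sqrt2\,p(Z)$.*

*Under (A) or (B), there is a feasible $U\subseteq Z$ with $g(U)>1$. Under (C), there is a feasible $U\subseteq Z$ with $w(U)>1$. In each case $U$ can be found in polynomial time with value queries.*

We first deduce the upper bound from the lemma.

*Proof of the XOS upper bound in Theorem 3.1.* By scaling, it suffices to show that $OPT(g)\le1$ implies $w(S)\le K$ for every feasible $S$. Such an instance is normalized, and no team satisfies (A) or (B).

**Case 1: some $j\in S$ has $p_j>1/s$.** Let $T=S\setminus j$. By (3), $\rho_S(j)>1/(1+s^2)$, so $\rho_S(T)\le s^2/(1+s^2)=s/\lambda$. Since (A) fails for $T$, Lemma 3.2(4) and (1) give
$$
f(T)-\tfrac12c(T)\le\frac{\lambda}{2s}\left(p(T)^2+s^2\right)\le\tfrac12f(T)+\tfrac12\lambda s .
$$
Hence $w(T)\le\lambda s=1+s^2$. It follows that $w(S)\le w(j)+w(T)\le2+s^2<K$.

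**Case 2: every $i\in S$ has $p_i\le1/s$.** Suppose that $w(S)>K$. By the AM–GM inequality and (1),
$$
f(S)-\tfrac12c(S)=\frac{f(S)+w(S)}2\ge\sqrt{f(S)\,w(S)}>\lambda\,p(S).
$$
The left side also exceeds $1+s\,p(S)$. Indeed, if $p(S)\ge s$, then $\lambda p(S)\ge1+s\,p(S)$. If $p(S)<s$, then $1+s\,p(S)<K<w(S)$. So $S$ satisfies (B), a contradiction. ∎

### 3.2 Proof of Lemma 3.3

**Overview.** Let $B$ be one of the two curves $\Lambda(x)$ and $Q(x)=1+x^2/2$. For $\kappa\in(0,1]$, define the potential
$$
\Phi(T)=f(T)-\frac\kappa2\,c(T)-B(p(T)).
$$
We first show that any team of positive potential contains a good team. We then show how to find a team of positive potential inside a team of large weight.

**Lemma 3.4 (Descent).** *Suppose that $\Phi(T)>0$ and that $B''\le\kappa$ on $(0,p(T)]$. With $O(n^2)$ value queries one can find a feasible $U\subseteq T$ such that $g(U)>1$ if $B=\Lambda$, and $w(U)>1$ if $B=Q$.*

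*Proof.* Starting from $T$, delete agents one at a time as long as some deletion does not decrease $\Phi$. The final set $U$ has $\Phi(U)>0$. It is nonempty because $\Phi(\emptyset)=-1$.

Put $x=p(U)$. For every $i\in U$, the stopping condition and Taylor's theorem give
$$
f(i:U)>\frac\kappa2p_i^2+B(x)-B(x-p_i)\ge p_iB'(x).
$$
Therefore $\rho(U)\le\sum_{i\in U}p_i/B'(x)=x/B'(x)$.

If $B=\Lambda$, then Lemma 3.2(1) gives $1-\rho(U)\ge1/\Lambda(x)$. Since $f(U)>\Lambda(x)$, we get $g(U)>1$.

If $B=Q$, then $\kappa=1$ and $\rho(U)\le1$. Also $w(U)>1+(x^2-c(U))/2\ge1$. ∎

Fix any cyclic order of $Z$. A *window* is a set of cyclically consecutive agents, possibly empty or all of $Z$. There are $O(n^2)$ windows.

**Lemma 3.5 (Windows).** *Suppose that $p(Z)>\sigma>0$, that $p_i\le d$ for all $i\in Z$, and that $B''\le\kappa$ on $(0,\sigma+d]$. If*
$$
f(Z)-\frac\kappa2\Big(1+\frac d{3\sigma}\Big)c(Z)>\frac{B(\sigma)}\sigma\,p(Z),\tag{4}
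$$
*then some window $T$ has $p(T)\le\sigma+d$ and $\Phi(T)>0$.*

*Proof.* Let $P=p(Z)$. Lay out the agents as consecutive intervals of lengths $p_i$, and repeat this pattern along the real line with period $P$. Draw $\xi$ uniformly from $[0,P)$. Let $T$ consist of the agents that have an interval midpoint in $[\xi,\xi+\sigma)$. Then $T$ is a window, and it contains each agent with probability $\sigma/P$. Using (2),
$$
\mathbb E\,p(T)=\sigma,\qquad\mathbb E\,c(T)=\frac\sigma Pc(Z),\qquad\mathbb Ef(T)\ge\frac\sigma Pf(Z).
$$

Let $y+e(y)$ be the interval endpoint nearest to $y$. As a function of $y$, this endpoint jumps by $p_i$ at each midpoint of agent $i$ and is otherwise constant. Hence, almost surely,
$$
p(T)-\sigma=e(\xi+\sigma)-e(\xi).
$$
Since $|e|\le d/2$, we have $p(T)\le\sigma+d$.

The integral of $e^2$ over an interval of agent $i$ is $p_i^3/12$. Both $\xi$ and $\xi+\sigma$ are uniform modulo $P$, so
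$$
\mathbb E\,(p(T)-\sigma)^2\le4\,\mathbb E\,e(\xi)^2=\frac1{3P}\sum_{i\in Z}p_i^3\le\frac{d\,c(Z)}{3P}.
$$
Taylor's theorem at $\sigma$ now gives $\mathbb EB(p(T))\le B(\sigma)+\kappa d\,c(Z)/(6P)$. Altogether,
$$
\mathbb E\,\Phi(T)\ge\frac\sigma P\left[f(Z)-\frac\kappa2\Big(1+\frac d{3\sigma}\Big)c(Z)-\frac{B(\sigma)}\sigma P\right]>0.\qquad∎
$$

*Proof of Lemma 3.3.* Under (A), apply Lemma 3.4 to $Z$ with $B=\Lambda$ and $\kappa=1$.

Under (B), if $p(Z)\le s$, then (A) holds by Lemma 3.2(4). Otherwise take $B=\Lambda$, $\sigma=s$, $d=1/s$ and $\kappa=0.88$. Here $\sigma+d=\lambda$, so Lemma 3.2(3) gives the required bound on $B''$. We have $B(\sigma)/\sigma=\lambda$, and $s^2>2.5$ implies $0.88\,(1+1/(3s^2))<1$. Thus (4) holds. Search all windows for the one promised by Lemma 3.5, and apply Lemma 3.4 to it.

Under (C), take $B=Q$ and $\kappa=1$. If $p(Z)\le\sqrt2$, then $Q(p(Z))\le1+\sqrt2\,p(Z)$, so $\Phi(Z)>0$ and Lemma 3.4 applies. Otherwise take $\sigma=\sqrt2$ and $d=1$. Then $B(\sigma)/\sigma=\sqrt2$ and $\frac12\big(1+\frac1{3\sqrt2}\big)<\frac58$. Again (4) holds, and we finish in the same way. ∎

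### 3.3 Submodular: An Upper Bound of 4

**Proposition 3.6.** *Let $f$ be submodular, let $S$ be feasible, and let $T$ be a uniformly random subset of $S$. Then $T$ is always feasible, and $\mathbb E\,g(T)\ge w(S)/4$.*

*Proof.* Submodularity gives $\rho_T(i)\le\rho_S(i)$ for $i\in T$, so $T$ is feasible. Writing $f(T)=f(i:T)+f(T\setminus i)$ in the payment to each agent $i$, we obtain
$$
g(T)=w(T)-\sum_{i\in T}\rho_T(i)f(T\setminus i)\ge w(T)-\sum_{i\in T}\rho_S(i)f(T\setminus i).
$$
Let $m=\mathbb Ef(T)$, so $m\ge f(S)/2$ by (2). Submodularity also gives $\mathbb Ef(T\setminus i)\le m-f(i:S)/2$. The event $i\in T$ is independent of $T\setminus i$. Hence
$$
\mathbb E\,g(T)\ge m-\frac{c(S)}2-\frac12\sum_{i\in S}\rho_S(i)\Big(m-\frac{f(i:S)}2\Big)=\Big(1-\frac{\rho(S)}2\Big)m-\frac{c(S)}4\ge\frac{w(S)}4.\qquad∎
$$

### 3.4 Lower Bounds

Continue each of the two curves along its tangent through the origin:
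$$
B_g(x)=\begin{cases}\Lambda(x),&x\le s,\\ \lambda x,&x\ge s,\end{cases}\qquad\qquad B_w(x)=\begin{cases}1+x^2/2,&x\le\sqrt2,\\ \sqrt2\,x,&x\ge\sqrt2.\end{cases}
$$
Both functions are increasing, convex and differentiable for $x>0$. For each of them, $xB'(x)-B(x)$ is nondecreasing and eventually zero, so $B(x)/x$ is nonincreasing.

For $B\in\{B_g,B_w\}$ and $\delta>0$, the *base instance* has costs $c_i=\delta^2$ and value function $h(T)=B(\delta|T|)$ for $T\neq\emptyset$, with $h(\emptyset)=0$.

**Lemma 3.7.** *The function $h$ is XOS. If $B=B_g$, then $OPT(g)\le B_g(\delta)$. If $B=B_w$, then $OPT(w)\le B_w(\delta)$.*

*Proof.* For nonempty $A$, we have $\frac{h(A)}{|A|}|T\cap A|\le h(T\cap A)\le h(T)$, with equality when $A=T$. So $h$ is XOS.

A singleton has value $B(\delta)$. Now let $|T|\ge2$ and $x=\delta|T|$. By convexity, each marginal in $T$ is at most $\delta B'(x)$, so $\rho(T)\ge x/B'(x)$.

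Let $B=B_g$. If $x\le s$, then $g(T)\le1$ by Lemma 3.2(1). If $x>s$, then $g(T)\le\lambda x-x^2\le\lambda s-s^2=1$, because $s>\lambda/2$.

Let $B=B_w$. If $x\le\sqrt2$, each marginal equals $\delta x-\delta^2/2$, so $\rho(T)>1$. If $x>\sqrt2$, then $\rho(T)\ge x/\sqrt2>1$. In both cases $T$ is infeasible. ∎

*Proof of the lower bounds in Theorem 3.1.* Take $B=B_g$ and $\delta=\lambda/n$. For large $n$, every marginal in $[n]$ equals $\lambda\delta$. Thus $\rho([n])=1$ and $w([n])=K(1-1/n)$. Since $B_g(\delta)\to1$, the gap is at least $K$.

For submodular functions we use the example of [1], with $f(T)=n|T|$ and unit costs. The full team is feasible with welfare $n^2-n$, while $g(T)=|T|(n-|T|)\le n^2/4$. ∎

## 4 Welfare Approximation for XOS

We now give the optimal form of the main theorem of [1].

**Theorem 4.1.** *For XOS value functions and any $\varepsilon>0$, there are deterministic algorithms that use value and demand queries, run in time $\mathrm{poly}(n,1/\varepsilon)$, and return a feasible team $U$ with, respectively:*

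1. *$g(U)\ge OPT(w)/(R+\varepsilon)$;*
2. *$w(U)\ge OPT(w)/(2+\sqrt3+\varepsilon)$.*

*Neither $R$ nor $2+\sqrt3$ can be replaced by a smaller constant, even in expectation, by a randomized algorithm that makes $2^{o(n)}$ queries.*

### 4.1 Approximation Algorithm

The two algorithms differ only in their objective and prices. For part 1, the objective is $g$ and $(\mu,\alpha)=(\lambda,\frac12)$. For part 2, the objective is $w$ and $(\mu,\alpha)=(\sqrt2,\frac58)$. In both cases the target ratio is $\varphi(\mu)^2$.

> **Algorithm 1.**
>
> 1. Let $W=\max_iw(i)$. If $W\le0$, return $\emptyset$. Otherwise let $U$ be a singleton attaining $W$, and set $\tau\gets W$.
> 2. Scale the original instance by $\tau$, and let $N=\{i:c_i\le1\}$.
> 3. Query a demand set $Z$ at prices $\pi_i=\mu p_i+\alpha c_i$ for $i\in N$ and $\pi_i=\infty$ otherwise. If $f(Z)-\pi(Z)\le1$, return $U$.
> 4. Replace $U$ by the result of applying Lemma 3.3 to $Z$. Set $\tau\gets(1+\varepsilon)\tau$ and go to Step 2.

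Since $\tau\ge W$, every scaled instance is normalized. The next lemma shows that stopping certifies an upper bound on welfare.

**Lemma 4.2.** *Fix either choice of $(\mu,\alpha)$. If a normalized XOS instance satisfies $f(T)\le1+\mu p(T)+\alpha c(T)$ for all $T\subseteq N$, then $OPT(w)\le\varphi(\mu)^2$.*

*Proof of the guarantees in Theorem 4.1.* If $W\le0$, then $OPT(w)=0$ by subadditivity. So assume $W>0$.

We first check that Step 4 is valid. In part 2, the set $Z$ satisfies (C) directly. In part 1, every $i\in Z$ satisfies
$$
\lambda p_i\le\pi_i\le f(i:Z)\le1+p_i^2.\tag{5}
$$
This means that $(p_i-s)(p_i-1/s)\ge0$. Since $p_i\le1<s$, it forces $p_i\le1/s$. Also $f(Z)-\frac12c(Z)>1+\lambda p(Z)$, so $Z$ satisfies (B).

At the start of every round, $U$ is feasible and has objective at least $\tau/(1+\varepsilon)$ in the original units. No feasible team has objective above $nW$, so there are $O(1+\log_{1+\varepsilon}n)$ rounds. On termination, Lemma 4.2 gives $OPT(w)\le\varphi(\mu)^2\tau$. The ratio is thus at most $(1+\varepsilon)\varphi(\mu)^2$, and rescaling $\varepsilon$ completes the proof. ∎

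### 4.2 Proof of Lemma 4.2

Let $S$ be feasible and let $T=S\cap N$. By (3), an agent outside $N$ has share above $\frac12$, so $|S\setminus T|\le1$. Put $r=1$ if $S=T$, and $r=\frac12$ otherwise. Then $p(T)^2\le rf(T)$ by (1).

Let $\nu=\mu\sqrt r$ and $z=\varphi(\nu)$, so that $\nu=z-1/z$. By AM–GM,
$$
\mu p(T)\le\nu\sqrt{f(T)}\le\frac\nu2\Big(\frac{f(T)}z+z\Big)=\frac{1-z^{-2}}2f(T)+\frac{z^2-1}2 .
$$
Substituting into the hypothesis gives
$$
\beta f(T)-\alpha c(T)\le\beta z^2,\qquad\text{where }\beta=\frac{1+z^{-2}}2 .
$$
We have $\beta\ge\alpha$. This is clear for $\alpha=\frac12$, and for $\alpha=\frac58$ it follows from $z^2\le2+\sqrt3<4$. Hence $w(T)\le z^2$.

If $S=T$, we are done. Otherwise $w(S)\le1+\varphi(\mu/\sqrt2)^2$. For $\mu=\lambda$ this is less than $5.3<R$. For $\mu=\sqrt2$ it equals $(5+\sqrt5)/2<2+\sqrt3$. ∎

### 4.3 Tightness

We plant a good team in a base instance. Let $(B,\mu)$ be $(B_g,\lambda)$ or $(B_w,\sqrt2)$, so that $B(x)\ge\max\{1,\mu x\}$. Fix constants $P,F>0$ with
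$$
B(P)<F<1+\mu P.\tag{6}
$$
Take $n=Mk$ agents and $\delta=P/k$, where the constant $M$ is chosen below and $k\to\infty$. For a uniformly random set $S$ of $k$ agents, define the XOS function
$$
f_S(T)=\max\Big\{h(T),\ \frac Fk|T\cap S|\Big\}.
$$
For large $k$, the first inequality in (6) makes every marginal in $S$ equal to $F/k$. Hence
$$
\rho(S)=P^2/F,\qquad w(S)=F-P^2/k,\qquad g(S)=F-P^2.\tag{7}
$$

**Lemma 4.3.** *There is a constant $M$ for which the following holds for all large $k$. If an algorithm makes at most $q$ value and demand queries to $f_S$, then with probability at least $1-(q+n+1)2^{-k}$ its output has the same value and shares under $f_S$ as under $h$.*

*Proof of tightness in Theorem 4.1.* Choose $\mu<P<\varphi(\mu)$ and $F=P^2$. Then $B(P)=\mu P$, so (6) holds. By (7), $S$ is feasible with welfare $P^2-o(1)$.

Use $B_g$ for part 1 and $B_w$ for part 2. The function $f_S$ is bounded by a constant, since $\delta n=PM$. By Lemmas 3.7 and 4.3, an algorithm with $2^{o(n)}$ queries has expected objective at most $1+o(1)$, where an infeasible output counts as zero. Now let $P$ approach $\varphi(\mu)$. ∎

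*Proof of Lemma 4.3.* Let $\eta=1+\mu P-F$, which lies in $(0,1)$. Put
$$
\gamma=\frac\eta{3F},\qquad C=\max\Big\{\frac F{\mu P},\frac{3F}\eta\Big\},\qquad M=\lceil C\cdot4^{1/\gamma}\rceil .
$$
Say that a set $A$ is *hit* if $|A|\le Ck$ and $|A\cap S|\ge\gamma k$. View $S$ as $k$ draws without replacement. A union bound over the choices of $\lceil\gamma k\rceil$ draws shows that a fixed $A$ is hit with probability at most $2^k(C/M)^{\gamma k}\le2^{-k}$.

We associate with each query one set, independent of $S$, such that $f_S$ and $h$ give the same answer unless that set is hit.

**Value queries.** For a query $T\ne\emptyset$, use $T$ itself. If $|T|>Ck$, then $h(T)\ge\mu PC\ge F$. If $|T|\le Ck$ and $T$ is not hit, the planted clause has value less than $\gamma F<1\le h(T)$. In both cases $f_S(T)=h(T)$.

**Demand queries.** For prices $\pi$, use $A=\{i:\pi_i<\mu\delta-\eta/(3k)\}$, and suppose that $A$ is not hit. Let $D=\max_T(h(T)-\pi(T))\ge0$. We claim that
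$$
\frac Fk|T\cap S|-\pi(T)<D\qquad\text{for every }T\neq\emptyset.\tag{8}
$$

- If $|A|>Ck$, then $D\ge h(A)-\pi(A)>C\eta/3\ge F$, which gives (8).
- If every price exceeds $F/k$, the left side of (8) is negative.
- Otherwise $|A\cap S|<\gamma k$, and a cheapest singleton gives $D\ge1-F/k>1-\eta/3$ for large $k$. Splitting $S$ into $S\cap A$ and $S\setminus A$ bounds the left side of (8) by
$$
\gamma F+k\Big(\frac Fk-\mu\delta+\frac\eta{3k}\Big)=1-\frac\eta3 .
$$

By (8), $f_S$ and $h$ have the same demand sets at $\pi$. With ties broken by any fixed order, the answers agree.

Finally, fix the algorithm's random bits and run it on $h$, with output $U$. Append value queries for $U$ and for each $U\setminus i$. This gives at most $q+n+1$ queries, none of which depends on $S$. If none of their associated sets is hit, the run on $f_S$ is identical, and $U$ has the same value and marginals. A union bound finishes the proof. ∎

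## 5 Beyond Welfare: Utility Approximation

The rounding lemma also determines the best ratio for the original problem of [4], in which the benchmark is $OPT(g)$. Put
$$
G_a=\frac1a+\frac K{4a^2}.
$$

**Theorem 5.1.** *Let $a\in[\frac12,1]$ and $\varepsilon\in(0,1)$. For XOS value functions, there is an algorithm that uses value and $a$-demand queries, runs in time $n^{O(1/\varepsilon)}$, and returns a feasible $U$ with $g(U)\ge OPT(g)/(G_a+\varepsilon)$. With exact demand queries, no randomized algorithm making $2^{o(n)}$ queries achieves a constant ratio below $G_1=1+K/4$.*

For monotone submodular $f$ and nonnegative prices, a $(1-1/e)$-demand query can be answered in polynomial time with value queries [9, 10]. This leads to the following consequence.

**Corollary 5.2.** *For submodular value functions, a polynomial-time algorithm that uses only value queries returns a feasible $U$ with $g(U)\ge\max\{OPT(g)/4.66,\ OPT(w)/17.1\}$.*

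### 5.1 Approximation Algorithm

Against the utility benchmark, the surcharge $c_i/2$ in the prices of Algorithm 1 causes a loss. We therefore guess the $k$ largest agents of the optimal team within $N$ and waive their surcharge. Let $k\ge2$ and $b=1-1/k$.

> **Algorithm 2.** Run Algorithm 1 with objective $g$, replacing Step 3 by the following.
>
> For every $L\subseteq N$ with $|L|\le k$:
>
> - Set $\pi_i=\lambda p_i$ on $L$, $\pi_i=\lambda p_i+c_i/2$ on $N\setminus L$, and $\pi_i=\infty$ elsewhere.
> - Query an $a$-demand set $Z_L$. While some $i\in Z_L$ has $f(i:Z_L)<\pi_i$, delete that agent.
>
> If some $Z_L$ satisfies (B), continue to Step 4 with $Z=Z_L$. Otherwise return $U$.

**Lemma 5.3.** *In the round in which Algorithm 2 stops, every $T\subseteq N$ satisfies, with $P=p(T)$,*
$$
af(T)\le\lambda P+\max\Big\{1,\frac P{2s}\Big\}+\frac{P^2}{2k}.
$$

*Proof of Theorem 5.1.* Work in the scaled instance of the last round. As before, $g(U)\ge1/(1+\varepsilon)$. Let $S$ be feasible, and put $T=S\cap N$ and $P=p(T)$. For $r\in\{\frac12,1\}$, Lemma 5.3 and $r\le2a$ give
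$$
\begin{aligned}
rf(T)-P^2&\le\frac ra\Big(\lambda P+\max\Big\{1,\frac P{2s}\Big\}\Big)-bP^2\\
&\le\max\Big\{\frac ra+\frac{r^2K}{4a^2b},\ \frac{r^2(\lambda+\frac1{2s})^2}{4a^2b}\Big\}\le\frac1b\Big(\frac ra+\frac{r^2K}{4a^2}\Big).
\end{aligned}\tag{9}
$$
The second step maximizes each quadratic over $P$. The third uses $(\lambda+\frac1{2s})^2=K+1+\frac5{4s^2}<K+2$ and $r\le2a$.

If $S=T$, then (1) and (9) give $g(S)\le f(T)-P^2\le G_a/b$.

Otherwise $S=T\cup\{j\}$ with $\rho_S(j)>\frac12$. We have $0\le1-\rho(S)\le1-c_j/f(j)$ and $1-\rho(S)\le\frac12-\rho_S(T)$. By subadditivity, (1) and (9),
$$
g(S)\le w(j)+\tfrac12f(T)-P^2\le\frac1b\Big(1+\frac1{2a}+\frac K{16a^2}\Big)\le\frac{G_a}b .
$$
The last step holds because $\frac1{2a}+\frac{3K}{16a^2}>1$.

The ratio is therefore at most $(1+\varepsilon)G_a/b$. Taking $k=\Theta(1/\varepsilon)$ and rescaling $\varepsilon$ proves the guarantee.

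For tightness, use the construction of Section 4.3 with $B_g$ and $P=\lambda/2<s$. By Lemma 3.2(4), every $F$ with $1+sP<F<1+\lambda P$ satisfies (6). By (7), $g(S)=F-P^2$, which approaches $1+K/4$ as $F$ approaches $1+\lambda P$. Lemmas 3.7 and 4.3 again limit the algorithm's expected utility to $1+o(1)$. ∎

*Proof of Corollary 5.2.* Take $a=1-1/e$. Then $G_a<4.655$, so Theorem 5.1 gives the first bound.

For the second, consider the last round, a feasible $S$, and $T=S\cap N$. Put $y=\sqrt{f(T)}$. By (1), $p(T)\le y$, so Lemma 5.3 gives
$$
ab\,y^2\le\lambda y+\max\{1,y/(2s)\}.
$$
Thus either $y\le2s$ or $y\le(\lambda+\frac1{2s})/(ab)$. In both cases $y^2<16.05/b^2$, and so $w(S)\le1+f(T)<17.05/b^2$. A large constant $k$ and a small constant $\varepsilon$ give both bounds at once. ∎

### 5.2 Proof of Lemma 5.3

Let $L$ consist of the $k$ agents of largest weight in $T$, or let $L=T$ if $|T|\le k$. Every agent in $T\setminus L$ has weight at most $P/k$, so $c(T\setminus L)\le P^2/k$.

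Write $Z=Z_L$. The deletions only increase $f(Z)-\pi(Z)$, so
$$
f(Z)-\pi(Z)\ge af(T)-\pi(T)\ge\Delta,\qquad\text{where }\Delta=af(T)-\lambda P-\frac{P^2}{2k}.
$$
After the deletions, $Z\subseteq N$ and (5) holds. Hence $p_i\le1/s$ for all $i\in Z$, and $c(Z\cap L)\le\min\{p(Z),P\}/s$. It follows that
$$
f(Z)-\tfrac12c(Z)=f(Z)-\pi(Z)+\lambda p(Z)-\tfrac12c(Z\cap L)\ge\Delta+\lambda p(Z)-\frac{\min\{p(Z),P\}}{2s}.
$$

Suppose that $\Delta>\max\{1,P/(2s)\}$. Then the right side exceeds $\lambda p(Z)$. It also exceeds $1+(\lambda-\frac1{2s})p(Z)\ge1+s\,p(Z)$. So $Z$ satisfies (B), and the algorithm would not have stopped. ∎

## Appendix A. Proof of Lemma 3.2

The function $z-2\ln(1+z)$ is strictly convex, vanishes at $0$ with negative derivative, and tends to infinity. It therefore has a unique positive root $s^2$. Evaluating it gives $2.512<s^2<2.513$, so $K=s^2+2+s^{-2}<4.912$.

Write $u=\Lambda(x)-1$, so that $u-\ln(1+u)=x^2/2$. The left side increases from $0$ to infinity and has positive derivative for $u>0$. Hence $\Lambda$ is well defined, continuous, increasing, and smooth for $x>0$, with $\Lambda(0)=1$.

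**Property 1.** Differentiating the definition gives $(1-1/\Lambda)\Lambda'=x$. This rearranges to the stated identity.

**Property 2.** By the definition of $s$, the value $u=s^2$ solves the equation at $x=s$. Thus $\Lambda(s)=1+s^2$ and $\Lambda'(s)=s(1+s^2)/s^2=\lambda$.

**Property 3.** We have $\Lambda'=x(1+u)/u$. Differentiating again gives
$$
\Lambda''=\frac{1+u}u\Big(1-\frac{x^2}{u^2}\Big).
$$
Moreover,
$$
\frac{x^2}{u^2}=\frac{2(u-\ln(1+u))}{u^2}=2\int_0^1\frac t{1+ut}\,dt,\qquad\text{and so}\qquad\Lambda''=2\int_0^1\frac{t^2(1+u)}{1+ut}\,dt .
$$
For $0<t\le1$, the last integrand is positive, at most $t$, and nondecreasing in $u$. Hence $0<\Lambda''\le1$, and $\Lambda''$ is nondecreasing.

At $u=4.1$ we have $x^2=2(4.1-\ln5.1)>4.94>\lambda^2$, and
$$
\Lambda''<\frac{5.1}{4.1}\Big(1-\frac{4.94}{16.81}\Big)<0.88 .
$$
By monotonicity, the same bound holds on $(0,\lambda]$.

**Property 4.** By convexity, $\Lambda$ lies below its chord on $[0,s]$, and this chord is $1+sx$. For the second inequality, Taylor's theorem at $s$ and $\Lambda''\le1\le\lambda/s$ give
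$$
\Lambda(x)\le\lambda x+\frac\lambda{2s}(x-s)^2=\frac\lambda{2s}(x^2+s^2).\qquad∎
$$
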